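\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Polya}{P\'{o}lya }
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\as}{\overset{a.s.}{\longrightarrow}}
\newcommand{\inp}{\overset{p}{\longrightarrow}}

\title{Infinite-color randomly reinforced urns:\\ convergence or localization on two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove a dichotomy for randomly reinforced urns with infinitely many colors and color-specific random weights. Let $\nu$ be the law of new colors and $\D$ the set of colors with maximal expected weight. If $\nu(\D)>0$, the predictive and empirical distributions converge almost surely (a.s.) in total variation to a random probability measure on $\D$; no gap between $\D$ and the other colors is needed. If $\nu(\D)=0$, neither converges, and a.s.\ all but a vanishing part of their mass sits on \emph{two} colors, which change with time. The only hypothesis is an $L\log L$ condition, and we show that both statements fail under every weaker moment condition. When $\nu(\D)=0$, a single color takes all the mass in probability as soon as the weights have finite means. As a special case, the one-table and two-table theorems for the disordered Chinese restaurant process hold for every weight distribution without an atom at its essential supremum.
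\end{abstract}

\section{Introduction}\label{s:intro}

Urn schemes are the basic models of reinforcement; see \cite{pemantle} for a survey. In the classical \Polya urn, each ball drawn is put back with one more of its color, and the color proportions have a random limit. Blackwell and MacQueen \cite{BM} allowed new colors to enter from an arbitrary distribution $\nu$ and identified the limit as a Dirichlet process.

This paper concerns the version of their scheme in which the $n$th color $X_n$ is reinforced by a random weight $W_n$ whose law depends on $X_n$. Given the first $n$ colors and weights, $X_{n+1}$ is drawn from
\begin{equation}\label{eq:rule}
P_n=\frac{\theta\nu+\sum_{i=1}^nW_i\delta_{X_i}}{\theta+\sum_{i=1}^nW_i},
\end{equation}
where $\theta>0$. Write $\hat P_n=\frac1n\sum_{i=1}^n\delta_{X_i}$ for the empirical distribution, $w(x)$ for the expected weight of color $x$, $\bar w$ for the essential supremum of $w$, and $\D=\{w=\bar w\}$ for the set of \emph{dominant} colors.

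With finitely many colors and bounded weights, the dominant colors take over; see \cite{MPS,BCPR}. The general model was introduced by Sariev, Fortini and Petrone \cite{SFP}. For bounded weights, their Theorem 3.3 shows that $P_n$ concentrates near $\D$ and that $P_n(\D^c)$ has an a.s.\ limit $\eta$. If there is a \emph{gap} between $\bar w$ and the expected weights of the other colors, it also gives $\eta=0$ and the convergence of $P_n$ and $\hat P_n$ in total variation.

The closest work without a gap is that of Bj\"ornberg, Mailler, M\"orters and Ueltschi \cite{BMMU}. Their disordered Chinese restaurant process is the case $W_n=w(X_n)$, with $\nu$ diffuse and $\nu(\D)=0$. They observe that every fixed table has a vanishing share of the customers, and that the share of the largest table does not tend to one a.s. They prove that this share tends to one in probability if the law $\mu$ of the table weights is absolutely continuous, lies in an extreme value domain of attraction and meets an integrability condition. They also prove that the two largest tables a.s.\ take everything, in analogy with the two cities theorem of \cite{KLMS}. For this, $\mu$ must be in the Fr\'echet class, in the Weibull class with index $\alpha>1$, or in the Gumbel class with further quantitative conditions. The uniform law, for instance, is excluded.

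We remove the gap, the boundedness of the weights and all regularity assumptions on $\mu$. Under an $L\log L$ condition, Theorem \ref{t:main} shows that there are exactly two behaviors. If $\nu(\D)>0$, then $P_n$ and $\hat P_n$ converge in total variation. If $\nu(\D)=0$, they do not converge, and they are a.s.\ asymptotically carried by two colors. Localization on one color in probability needs only finite means (Proposition \ref{p:one}). One might hope that finite means suffice for the dichotomy too. Theorem \ref{t:sharp} disproves this: neither half survives any weakening of the moment $W\log W$.

As in \cite{BMMU}, we use a continuous-time embedding that goes back to Athreya and Karlin \cite{AK} and Tavar\'e \cite{tavare}. The $L\log L$ condition is that of Kesten and Stigum \cite{KS}; Janson \cite[Example 14.16]{janson} shows that a color violating it loses against a color with the same mean weight. The new ingredient is a geometric argument that replaces extreme value theory. The time at which a color reaches $n$ draws is almost a linear function of $\log n$. If three such lines nearly meet on the lower envelope of all the lines, the one with the middle slope only grazes the envelope of the others. Since colors arrive at Poisson times, only finitely many lines can do so, whatever the law of the slopes.

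Section \ref{s:model} sets out the model and the moment condition. Section \ref{s:first} contains the limit theorems and some examples, and Section \ref{s:sharp} the counterexamples. All proofs are in Section \ref{s:proofs}.

\section{\Polya sequence with color-specific weights}\label{s:model}

Let $\mathbb X$ be a complete separable metric space, $\nu$ a Borel probability measure on $\mathbb X$, possibly with atoms, and $(F_x)_{x\in\mathbb X}$ a probability kernel on $[0,\infty)$. The sequence $(X_n,W_n)_{n\ge1}$ is generated as follows. Given the first $n\ge0$ pairs, $X_{n+1}$ has law \eqref{eq:rule}. Given also that $X_{n+1}=x$, the weight $W_{n+1}$ has law $F_x$. We assume throughout that
$$w(x)=\int u\,F_x(du)<\infty\quad\text{for all }x,\qquad \bar w=\operatorname*{ess\,sup}_{\nu}w\in(0,\infty].$$
The set $\D=\{x:w(x)=\bar w\}$ is empty when $\bar w=\infty$. We write $\|\cdot\|$ for the total variation distance.

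For $w(x)>0$, put
$$\ell(x)=\int\frac{u}{w(x)}\log^+\frac{u}{w(x)}\,F_x(du).$$
The moment condition is
\begin{equation}\label{eq:H}
\int_{\{w>c_0\}}\ell(x)\,\nu(dx)<\infty\qquad\text{for some }c_0\in(0,\bar w).
\end{equation}
It holds if $\bar w<\infty$ and $\E[W_1\log^+W_1]<\infty$. It also holds if $W_n=w(X_n)$, whatever the law of $w$, since then $\ell=0$. The \emph{dominant \Polya sequences} of \cite{SFP} have bounded weights, and $\sup w$ lies in the support of the law of $w$. Hence they satisfy \eqref{eq:H}, with the same $\bar w$ and $\D$ as here, apart from the trivial case $w\equiv0$.

\section{First-order convergence}\label{s:first}

We begin with two results that do not use \eqref{eq:H}. The first treats the case where dominant colors can be sampled. For $x\in\D$, consider the process $Y$ that starts from a value with law $F_x$ and jumps at rate $Y$, by independent amounts with law $F_x$. Let $Z_x=\lim_te^{-\bar wt}Y(t)$ be its martingale limit.

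\begin{proposition}\label{p:conv}
Suppose that $\nu(\{x\in\D:\ell(x)<\infty\})>0$. Then there is a discrete random probability measure $\tilde P$, with $\tilde P(\D)=1$ a.s., such that
$$\|P_n-\tilde P\|\as0\qquad\text{and}\qquad\|\hat P_n-\tilde P\|\as0.$$
Moreover, $\tilde P=\sum_k\zeta_k\delta_{\xi_k}/\sum_k\zeta_k$, where the points $(\zeta_k,\xi_k)$ form a Poisson process on $(0,\infty)\times\D$ with intensity $\theta(\bar wz)^{-1}\PP(Z_x>z)\,dz\,\nu(dx)$.
\end{proposition}

The second treats the opposite case. Let $X_n^*$ be the most frequent color among $X_1,\dots,X_n$, with ties resolved by order of appearance.

\begin{proposition}\label{p:one}
Suppose that $\nu(\D)=0$. Then
$$P_n(\{X_n^*\})\inp1\qquad\text{and}\qquad\hat P_n(\{X_n^*\})\inp1.$$
\end{proposition}

The main result describes the almost sure behavior in both cases.

\begin{theorem}\label{t:main}
Assume \eqref{eq:H}. Then $\frac1n\sum_{i=1}^nW_i\as\bar w$, and $P_n(w\le c)\as0$ for every $c<\bar w$. If $\bar w<\infty$, then $\|P_n-\hat P_n\|\as0$. Moreover, the following dichotomy holds.
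\begin{enumerate}
\item[(i)] If $\nu(\D)>0$, then $P_n$ and $\hat P_n$ converge a.s.\ in total variation to the measure $\tilde P$ of Proposition \ref{p:conv}.
\item[(ii)] If $\nu(\D)=0$, then a.s.\ $P_n(\D)=0$ for all $n$, $P_n(\{x\})+\hat P_n(\{x\})\to0$ for all $x$, and neither sequence converges in total variation. There are random sets $A_n$ of at most two colors such that
$$P_n(A_n)\as1\qquad\text{and}\qquad\hat P_n(A_n)\as1.$$
One color does not suffice: $\liminf_n\hat P_n(\{X_n^*\})=1/2$ a.s.
\end{enumerate}
\end{theorem}

In particular, the variable $\eta$ of \cite[Theorem 3.3]{SFP} is deterministic. It equals $0$ if $\nu(\D)>0$ and $1$ otherwise. The gap condition of that theorem is replaced by $\nu(\D)>0$, which is necessary as well as sufficient for convergence in total variation.

\subsection{Examples}

\begin{example}[No gap]
Let $\mathbb X=[0,1]$ and $W_n=X_n$. Let $\nu$ have an atom at $1$ and a positive density on $(0,1)$. Non-dominant colors have weights arbitrarily close to $\bar w=1$, yet $P_n(\{1\})\as1$.
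\end{example}

\begin{example}[Dose finding]
In \cite{SFP}, a unimodal $w$ with mode $x_0$ is proposed for assigning doses in a clinical trial, and $P_n$ is shown to converge weakly to $\delta_{x_0}$. Suppose that $\nu(\{x_0\})=0$. By Theorem \ref{t:main}, at every late stage almost all patients so far have received one of only two doses, and each such dose is eventually abandoned.
\end{example}

\begin{example}[Disordered Chinese restaurant process]
Let $\mu$ be any probability measure on $(0,\infty)$. Take $\mathbb X=(0,\infty)\times[0,1]$, let $\nu$ be the product of $\mu$ and Lebesgue measure, and let $W_n$ be the first coordinate of $X_n$. The colors are then the tables of \cite{BMMU}, and \eqref{eq:H} holds. If $\mu$ has no atom at its essential supremum, the share of the largest table tends to one in probability, and that of the two largest tends to one a.s. Thus Theorems 1.2 and 1.3 of \cite{BMMU} need no further assumption. If there is such an atom, both theorems fail. Indeed, $Z_x$ is then exponential, so $\tilde P$ is a Dirichlet process with parameters $\theta\nu(\D)/\bar w$ and $\nu(\cdot\,|\,\D)$.
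\end{example}

\section{Sharpness of the moment condition}\label{s:sharp}

Both parts of Theorem \ref{t:main} fail when the logarithm is replaced by a function of slower growth, even if the resulting moment is bounded uniformly over the colors.

\begin{theorem}\label{t:sharp}
Let $\mathbb X=\mathbb N$ and let $\nu$ have full support. Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $\phi(u)=o(\log u)$ as $u\to\infty$. In each of the cases
\begin{enumerate}
\item[(a)] $\nu(\D)=1$,
\item[(b)] $\nu(\D)=0$,
\end{enumerate}
there is a kernel $(F_x)$ with $\bar w=1$ and $\sup_x\int u\phi(u)F_x(du)<\infty$ such that
$$\liminf_{n\to\infty}\hat P_n(\{X_n^*\})=0\qquad\text{a.s.}$$
\end{theorem}

In case (a), $\hat P_n$ a.s.\ has no limit in total variation. Neither has $P_n$, because $\hat P_n(\{x\})-\frac1n\sum_{i<n}P_i(\{x\})\as0$ for each $x$. In case (b), no fixed number of colors carries $\hat P_n$ almost surely, although one color does so in probability.

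The theorem concerns moment hypotheses. We do not claim that \eqref{eq:H} is necessary for each individual kernel; Proposition \ref{p:conv} shows that it is not.

\section{Proofs}\label{s:proofs}

The following construction is used in all the proofs. Let $\tau_1<\tau_2<\cdots$ be a Poisson process of rate $\theta$. To these times we attach i.i.d.\ \emph{marks}. The $k$th mark consists of a color $\xi_k\sim\nu$, weights $W_{k,1},W_{k,2},\dots$ that are conditionally i.i.d.\ with law $F_{\xi_k}$, and independent standard exponential variables $G_{k,1},G_{k,2},\dots$. Put
$$w_k=w(\xi_k),\qquad S_k(j)=\sum_{i=1}^jW_{k,i},\qquad H_k(n)=\sum_{j=1}^{n-1}\frac{G_{k,j}}{S_k(j)}.$$
The $k$th \emph{family} makes its $n$th draw at time $\tau_k+H_k(n)$, with color $\xi_k$ and weight $W_{k,n}$. Let $M_k(t)$ be its number of draws by time $t$, and $Y_k(t)=S_k(M_k(t))$ its total weight. We drop the index $k$ for a generic mark.

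A family with $W_{k,1}=0$ makes a single draw. The others are called \emph{alive}. For them, the strong law gives
\begin{equation}\label{eq:lln}
\frac{S_k(n)}n\as w_k,\qquad\frac{H_k(n)}{\log n}\as\frac1{w_k},
\end{equation}
so $t^{-1}\log M_k(t)$ and $t^{-1}\log Y_k(t)$ tend to $w_k$. In particular, the times $T_1<T_2<\cdots$ of all draws tend to infinity. New families arrive at rate $\theta$, and family $k$ draws at rate $Y_k(t)$. Hence the successive colors and weights have the law of $(X_n,W_n)_{n\ge1}$. With $N_n=\theta+\sum_kY_k(T_n)$,
$$P_n=\frac1{N_n}\Bigl(\theta\nu+\sum_kY_k(T_n)\delta_{\xi_k}\Bigr),\qquad\hat P_n=\frac1n\sum_kM_k(T_n)\delta_{\xi_k}.$$

Given $\xi_k$, the process $e^{-w_ks}Y_k(\tau_k+s)$ is a non-negative local martingale, hence a supermartingale. Since $M_k$ has intensity $Y_k$, we get
\begin{equation}\label{eq:mean}
\E[Y_k(\tau_k+s)\,|\,\xi_k]\le w_ke^{w_ks},\qquad\E[M_k(\tau_k+s)\,|\,\xi_k]\le e^{w_ks}.
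\end{equation}
We also use the Mecke formula \cite[Chapter 4]{LP}. Let $\Pi=\{(\tau_k,\mathfrak m_k)\}$ be the marked process, and let $\mathfrak m$ be an independent generic mark. For measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_kf\bigl(\tau_k,\mathfrak m_k,\Pi\setminus\{(\tau_k,\mathfrak m_k)\}\bigr)=\theta\,\E\int_0^\infty f(s,\mathfrak m,\Pi)\,ds.
\end{equation}

We need two preliminary results. The first discards the colors with low expected weight.

\begin{lemma}\label{l:weak}
Let $0<c<\bar w$. Almost surely, $T_n\le c^{-1}\log n$ for large $n$, and
$$\sum_{k:\,w_k\le c}\bigl(M_k(T_n)+Y_k(T_n)\bigr)=o(n\wedge N_n).$$
\end{lemma}

\begin{proof}
Take $c<c'<c''<\bar w$. Some alive family has $w_k>c''$, so $n\wedge N_n\ge e^{c''T_n}$ for large $n$. By \eqref{eq:mean}, the non-decreasing process $\sum_{w_k\le c}(M_k(t)+Y_k(t))$ has mean at most $\theta(1+c)e^{ct}/c$. By Markov's inequality and the Borel--Cantelli lemma at integer times, it is a.s.\ $O(e^{c't})$.
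\end{proof}

The second shows that $H(n)$ is, up to a bounded error, a linear function of $\log n$ plus a monotone term. Below, $C$ denotes universal constants and $C_\epsilon$ constants that depend only on $\epsilon$.

\begin{lemma}\label{l:family}
Let $V,V_1,V_2,\dots\ge0$ be i.i.d.\ with mean one and $\ell=\E[V\log^+V]<\infty$, and put $R_j=V_1+\dots+V_j$. Let $G_1,G_2,\dots$ be standard exponential variables, independent of each other and of the $V_j$. Let $\epsilon\in(0,1/2]$. There are a random integer $J\ge1$ and random variables $q_j\in[0,2/j]$ such that
$$\E\log J\le C_\epsilon(1+\ell),\qquad\sum_jq_j\le C(1+\ell),$$
and, for all $n\ge J$,
\begin{gather}
|R_n/n-1|\le\epsilon,\qquad G_1+\dots+G_n\le2n,\label{eq:fam1}\\
\Bigl|\sum_{j=J}^{n-1}\frac{G_j}{R_j}-\log\frac nJ-\sum_{j=J}^{n-1}q_j\Bigr|\le4.\label{eq:fam2}
\end{gather}
\end{lemma}

\begin{proof}
Let $J_1$ be the least integer from which \eqref{eq:fam1} holds. Truncation at $\sqrt n$ gives
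$$\E|R_n/n-1|\le n^{-1/4}+2\,\E[V;V>\sqrt n].$$
Sample means form a reverse martingale, so Doob's inequality yields $\PP(J_1>n)\le\epsilon^{-1}\E|R_n/n-1|+n^{-1/2}$. Since $\sum_{n<V^2}1/n\le1+2\log^+V$, we obtain
$$\E\log J_1\le\sum_nn^{-1}\PP(J_1>n)\le C_\epsilon(1+\ell).$$

Put $\bar R_j=R_j\vee(j/2)$ and $q_j=q(\bar R_j)$, where $q(y)=\E[V/y-\log(1+V/y)]$. Then
$$0\le q_j\le\E\min(2V/j,\,4V^2/j^2).$$
Splitting the sum at $j=V$ gives $\sum_jq_j\le C(1+\ell)$. The variables
$$D_j=G_j/\bar R_j-\log(1+V_{j+1}/\bar R_j)-q_j$$
are martingale differences, with $\E D_j^2\le4/j^2+\E\log^2(1+2V/j)$. For $V\ge1$,
$$\sum_{j\le V}\log^2(1+2V/j)\le V\int_0^1\log^2(3/u)\,du,\qquad\sum_{j>V}(1+\log j)\frac{4V^2}{j^2}\le CV(1+\log V).$$
It follows that $\sum_j(1+\log j)\E D_j^2\le C(1+\ell)$.

Let $J_2$ be the least integer such that $|\sum_{j=m}^nD_j|\le2$ whenever $n\ge m\ge J_2$. Kolmogorov's inequality gives $\PP(J_2>n)\le\sum_{j\ge n}\E D_j^2$, and hence $\E\log J_2\le C(1+\ell)$.

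Take $J=J_1\vee J_2$. For $j\ge J$ we have $\bar R_j=R_j$. Therefore
$$\sum_{j=J}^{n-1}\log(1+V_{j+1}/\bar R_j)=\log(R_n/R_J),$$
which differs from $\log(n/J)$ by at most $\log3$. This proves \eqref{eq:fam2}.
\end{proof}

The lemma is always applied conditionally on $\xi_k$, with $V_j=W_{k,j}/w_k$.

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{p:conv}}}]
Here $\bar w<\infty$, and $e^{-\bar ws}Y_k(\tau_k+s)$ is a non-negative supermartingale. Let $Z_k$ be its limit and $Z_k^*$ its supremum, and put $\zeta_k=e^{-\bar w\tau_k}Z_k$.

If $w_k<\bar w$, then $Z_k=0$. If family $k$ is alive, $\xi_k\in\D$ and $\ell(\xi_k)<\infty$, then $H_k(n)-\bar w^{-1}\log n$ is bounded by Lemma \ref{l:family}. In that case $Z_k=\lim_nS_k(n)e^{-\bar wH_k(n)}>0$. Such families exist a.s., so $\zeta=\sum_k\zeta_k>0$.

The maximal inequality gives $\PP(Z_k^*>y)\le\bar w/y$, so $Z_k^*\le k^2$ for large $k$. As $\tau_k\sim k/\theta$, the series $\sum_ke^{-\bar w\tau_k}Z_k^*$ converges a.s. By dominated convergence, $\zeta<\infty$ and
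$$\sum_k|e^{-\bar wt}Y_k(t)-\zeta_k|\as0.$$
Thus $\|P_n-\tilde P\|\as0$, where $\tilde P=\zeta^{-1}\sum_k\zeta_k\delta_{\xi_k}$.

Apart from the first draw of family $k$, the sequence $M_k(T_n)-\sum_{i<n}Y_k(T_i)/N_i$ is a martingale with bounded increments. Hence $M_k(T_n)/n\as\zeta_k/\zeta$ for each $k$, and Scheff\'e's lemma gives $\|\hat P_n-\tilde P\|\as0$.

Finally, the points $(\zeta_k,\xi_k)$ with $\zeta_k>0$ form a Poisson process by the mapping theorem. The substitution $z=e^{-\bar ws}Z_x$ gives the stated intensity.
\end{proof}

For Proposition \ref{p:one}, we need to know that a family which grows quickly has an average weight bounded away from zero. Fix $c_0\in(0,\bar w)$ and $c\in[c_0,\bar w)$, and put
$$\delta=c_0/16,\qquad s_n=c^{-1}\log n,\qquad j_n=\lceil\sqrt n\rceil.$$
Call a mark \emph{$n$-good} if either $H(j_n)>s_n$, or $S(j)\ge\delta j$ for all $j\ge j_n$.

\begin{lemma}\label{l:good}
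A mark fails to be $n$-good with probability $O(n^{-1/8})$.
\end{lemma}

\begin{proof}
Condition on the color. Let $b=n^{1/4}$ and $a=\E[W\wedge b]$.

Suppose that $a\ge2\delta$. We apply Doob's inequality to the sample means of the truncated weights. The probability that one of them, with index at least $j_n$, falls below $a/2$ is at most
$$\frac{4\operatorname{Var}(W\wedge b)}{j_na^2}\le\frac{4b}{j_na}\le\frac2\delta\,n^{-1/4}.$$

Suppose that $a<2\delta$. Let $M'$ be the number of draws made by age $s_n$ when the weights are truncated at $b$. By \eqref{eq:mean}, $\E M'\le e^{as_n}\le n^{1/8}$. The $j$th weight is independent of the event $\{M'\ge j\}$. So the probability that one of the first $M'$ weights exceeds $b$ is at most $n^{1/8}a/b$. If none does, the true number of draws is also $M'$. Therefore $\PP(H(j_n)\le s_n)\le2\delta n^{-1/8}+n^{-3/8}$.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{p:one}}}]
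Let $\rho=\min_k(\tau_k+H_k(n))$ be the first time at which a family has made $n$ draws, and let $k^*$ be that family. Clearly $T_n\le\rho$. Some alive family has $w_k>c$, so $\rho+1\le s_n$ with probability tending to one. By Lemma \ref{l:good}, all families born by time $s_n$ are $n$-good with probability tending to one.

For $j_n\le j\le n$, let $K_{n,j}$ be the number of $n$-good families $k\ne k^*$ such that $\tau_k+H_k(j)\le\rho+1\le s_n$. Removing such a family does not change $\rho$. In \eqref{eq:mecke}, the birth time $s$ must therefore satisfy
$$\rho-H(n)<s\le\rho+1-H(j),$$
and this is possible only if $H(j)\le s_n$. For an $n$-good mark with $H(j)\le s_n$, we have $H(n)-H(j)\le\delta^{-1}\sum_{i=j}^{n-1}G_i/i$. The last sum is independent of $H(j)$, so
$$\E K_{n,j}\le\theta\,\PP(H(j)\le s_n)\Bigl(1+\frac{1+\log(n/j)}\delta\Bigr).$$
For $j=n$, the last factor can be replaced by $1$. By \eqref{eq:lln}, $\limsup_n\PP(H(\lceil un\rceil)\le s_n)\le\nu(w\ge c)$ for each $u\in(0,1]$. Consequently,
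$$\limsup_n\E K_{n,n}\le\theta\nu(w\ge c),\qquad\limsup_n\frac1n\sum_{j=j_n}^n\E K_{n,j}\le\theta\Bigl(1+\frac2\delta\Bigr)\nu(w\ge c).$$
On the two likely events above, $K_{n,n}=0$ implies
$$\sum_{k\ne k^*}M_k(\rho+1)\le j_n\,\#\{k:\tau_k\le s_n\}+\sum_{j=j_n}^nK_{n,j}.$$
Now let $c\uparrow\bar w$. Then $\nu(w\ge c)\to0$, while $\delta$ stays fixed. We conclude that
\begin{equation}\label{eq:others}
\frac1n\sum_{k\ne k^*}M_k(\rho+1)\inp0.
\end{equation}

The time $\rho$ is a stopping time. Given the past, the number of draws by the families $k\ne k^*$ during $(\rho,\rho+1]$ dominates a Poisson variable with mean $\sum_{k\ne k^*}Y_k(\rho)$. So \eqref{eq:others} also gives $n^{-1}\sum_{k\ne k^*}Y_k(\rho)\inp0$.

Since $T_n\le\rho$, it follows that $M_{k^*}(T_n)/n\inp1$ and $n^{-1}\sum_{k\ne k^*}Y_k(T_n)\inp0$. With probability tending to one, we then have $X_n^*=\xi_{k^*}$ and, by goodness, $Y_{k^*}(T_n)\ge\delta n/2$. Both assertions follow.
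\end{proof}

We now prepare the proof of Theorem \ref{t:main}, and assume \eqref{eq:H}. For each $k$ with $w_k>c_0$, let $J_k$ and $q_{k,j}$ be given by Lemma \ref{l:family}. By \eqref{eq:H}, $\E[\log J_k;w_k>c_0]<\infty$, so $\log J_k=o(k)$ a.s.\ along these indices. In particular, a.s.\ for large $n$,
\begin{equation}\label{eq:J}
J_k\le n^{1/4}\qquad\text{whenever }w_k>c_0\text{ and }\tau_k\le2c_0^{-1}\log n.
\end{equation}
Call a family \emph{strong} if it is alive and $w_k>c_0$. For strong families, take $\epsilon=1/2$ and define, for all $n\ge1$,
$$\psi_k(n)=\frac1{w_k}\sum_{J_k\le j<n}q_{k,j},\qquad\sigma_k(n)=\tau_k+H_k(J_k)+\frac1{w_k}\log\frac n{J_k}+\psi_k(n).$$
The function $\psi_k$ is non-decreasing, and $\psi_k(\infty)\le C(1+\ell(\xi_k))/c_0$. Moreover,
\begin{align}
|\tau_k+H_k(n)-\sigma_k(n)|&\le4/c_0&&\text{for }n\ge J_k,\label{eq:approx}\\
\sigma_k(n)-\sigma_k(m)&\le3w_k^{-1}\bigl(1+\log(n/m)\bigr)&&\text{for }m\le n,\label{eq:slope}\\
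\sigma_k(n)\ge\tau_k-c_0^{-1}\log J_k&\ge\tau_k/2&&\text{for large }k\text{ and all }n.\label{eq:late}
\end{align}
In the next two lemmas, family indices range over strong families. Minima of the $\sigma_k(n)$ are attained, by \eqref{eq:late}. Define the \emph{delay}
$$\gamma_k(n)=\sigma_k(n)-\min_j\sigma_j(n),$$
and let $0=\gamma_{(1)}(n)\le\gamma_{(2)}(n)\le\cdots$ be the ordered delays. The next lemma is the main step.

\begin{lemma}\label{l:three}
Assume \eqref{eq:H} and $\nu(\D)=0$. For every $\kappa>0$,
$$\sum_{i\ge3}e^{-\kappa\gamma_{(i)}(n)}\as0.$$
\end{lemma}

\begin{proof}
For each $k$, put
$$h_k=\inf_n\Bigl(\sigma_k(n)-\min_{j\ne k}\sigma_j(n)\Bigr),\qquad u_k(n)=\sigma_k(n)-\min_{j\ne k,\;w_j\le w_k}\sigma_j(n),$$
with $u_k\equiv-\infty$ if the last minimum is over the empty set. Let $B_k$ be the union of the intervals $[u_k(n),u_k(n+1)]$ over those $n$ for which $u_k(n)<u_k(n+1)$. The sequence $u_k$ cannot cross a level outside $B_k$ upwards.

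If $w_j\le w_k$, then $\sigma_j(n)-w_k^{-1}\log n$ is non-decreasing in $n$. Hence $u_k-\psi_k$ is non-increasing, and $B_k$ has Lebesgue measure at most $\psi_k(\infty)$.

For $g\ge0$, call $k$ \emph{$g$-exceptional} if $|h_k|\le g$, or $g\in B_k$, or $-g\in B_k$. Suppose that $\tau_k$ is shifted while its mark and all other families are kept fixed. Then $h_k$ and $B_k$ are shifted by the same amount. So the birth times that make $k$ $g$-exceptional form a set of measure at most $2g+2\psi_k(\infty)$. By \eqref{eq:mecke},
$$\E\,\#\{k:k\text{ is $g$-exceptional}\}\le2\theta g+\frac{2\theta C}{c_0}\int_{\{w>c_0\}}(1+\ell)\,d\nu.$$
The right side is finite by \eqref{eq:H}, and therefore
\begin{equation}\label{eq:dom}
\int_0^\infty e^{-\kappa g}\,\#\{k:k\text{ is $g$-exceptional}\}\,dg<\infty\qquad\text{a.s.}
\end{equation}

We claim that, for all $n$ and $g$, at most two families with $\gamma_k(n)\le g$ are not $g$-exceptional. Suppose that $a,b,d$ are three such families, with $w_a\le w_b\le w_d$. First, $h_b\le\gamma_b(n)\le g$. For a lower bound on $h_b$, consider a level $m\ge1$.
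\begin{itemize}
\item Let $m\ge n$. We have $u_d(n)\le\gamma_d(n)\le g$ and $g\notin B_d$, so $u_d(m)\le g$. As $w_b\le w_d$, this gives $\sigma_b(m)-\sigma_d(m)\ge-g$.
\item Let $m<n$. We have $u_b(n)\ge\sigma_b(n)-\sigma_a(n)\ge-g$ and $-g\notin B_b$, so $u_b(m)\ge-g$.
\end{itemize}
In both cases, $\sigma_b(m)-\min_{j\ne b}\sigma_j(m)\ge-g$. Thus $|h_b|\le g$, a contradiction.

The claim yields
\begin{align*}
\sum_{i\ge3}e^{-\kappa\gamma_{(i)}(n)}&=\kappa\int_0^\infty e^{-\kappa g}\bigl(\#\{k:\gamma_k(n)\le g\}-2\bigr)^+dg\\
&\le\kappa\int_0^\infty e^{-\kappa g}\sum_k\mathbf 1\{k\text{ is $g$-exceptional}\}\,\mathbf 1\{\gamma_k(n)\le g\}\,dg.
\end{align*}
Since $\nu(\D)=0$, for each $k$ there is a strong family $j$ with $w_j>w_k$. Hence $\gamma_k(n)\to\infty$ for each $k$. By \eqref{eq:dom} and dominated convergence, the last integral tends to zero.
\end{proof}

It remains to convert delays into sizes.

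\begin{lemma}\label{l:size}
Assume \eqref{eq:H}, and put $\kappa=c_0/3$ and $g_0=7+14/c_0$. Almost surely, for large $n$, every strong family with $\gamma_k(n+1)>g_0$ satisfies
$$M_k(T_n)+Y_k(T_n)\le2\sqrt n+n\,e^{-\kappa(\gamma_k(n+1)-g_0)}.$$
\end{lemma}

\begin{proof}
Let $n$ be large, so that \eqref{eq:J} holds and $T_n\le c_0^{-1}\log n$. No family has made $n+1$ draws by time $T_n$. We use \eqref{eq:approx} when $\tau_j\le2c_0^{-1}\log n$, and \eqref{eq:late} otherwise, to get
\begin{equation}\label{eq:min}
\min_j\sigma_j(n+1)\ge T_n-4/c_0.
\end{equation}

Suppose that $Q=M_k(T_n)+Y_k(T_n)\ge2\sqrt n$, and let $m=M_k(T_n)\vee J_k\le n$. We check that $\tau_k+H_k(m)\le T_n+1$. This is clear if $m=M_k(T_n)$. Otherwise $M_k(T_n)<J_k\le n^{1/4}$, so $Y_k(T_n)\ge\sqrt n$. By \eqref{eq:fam1}, the remaining draws up to the $J_k$th then take time at most $2J_k/\sqrt n\le1$.

By \eqref{eq:fam1} again, $Q\le m+S_k(m)\le(1+2w_k)m$. Combining \eqref{eq:min}, \eqref{eq:approx} and \eqref{eq:slope}, we obtain
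\begin{align*}
\gamma_k(n+1)&\le\sigma_k(n+1)-\sigma_k(m)+1+\frac8{c_0}\\
&\le\frac3{w_k}\Bigl(1+\log\frac{2n(1+2w_k)}Q\Bigr)+1+\frac8{c_0}\ \le\ g_0+\frac1\kappa\log^+\frac nQ.
\end{align*}
The last step uses $\log(1+2w_k)\le2w_k$ and $w_k>c_0$. If $\gamma_k(n+1)>g_0$, this rearranges to the stated bound.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{t:main}}}]~\\
\noindent\emph{Part I (statements common to both cases).}
By Lemma \ref{l:weak}, $P_n(w\le c)$ and $\hat P_n(w\le c)$ tend to zero a.s.\ for each $c<\bar w$.

Fix $c\in[c_0,\bar w)$ and $\epsilon\in(0,1/2]$, and take the $J_k$ that correspond to $\epsilon$. The families with $w_k>c$ and $M_k(T_n)\ge J_k$ satisfy
$$|Y_k(T_n)-w_kM_k(T_n)|\le\epsilon w_kM_k(T_n).$$
Only $O(\log n)$ families are born by time $T_n$. By Lemma \ref{l:weak} and \eqref{eq:J}, the remaining families therefore account for $o(n)$ draws. Hence $\liminf_nN_n/n\ge(1-\epsilon)c$, which gives $N_n/n\to\infty$ when $\bar w=\infty$.

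If $\bar w<\infty$, the remaining families also have total weight $o(n)$, because $S_k(J_k)\le2\bar wJ_k$. Letting $\epsilon\downarrow0$ and $c\uparrow\bar w$, we find
$$\sum_k|Y_k(T_n)-\bar wM_k(T_n)|=o(n)\qquad\text{a.s.}$$
Thus $N_n/n\as\bar w$ and $\|P_n-\hat P_n\|\as0$.

\medskip\noindent\emph{Part II (the case $\nu(\D)>0$).}
By \eqref{eq:H}, $\ell<\infty$ $\nu$-a.e.\ on $\D$, so Proposition \ref{p:conv} applies.

\medskip\noindent\emph{Part III (the case $\nu(\D)=0$).}
The set $\{w\ge\bar w\}$ is $\nu$-null, so a.s.\ none of its colors is ever drawn. Every other color lies in $\{w\le c\}$ for some $c<\bar w$. Hence $P_n(\D)=0$, and $P_n(\{x\})+\hat P_n(\{x\})\to0$ for all $x$. A limit in total variation would thus have no atoms. It would also give mass one to the countable set $\{X_1,X_2,\dots\}$, which is impossible.

Let $A_n$ consist of the colors of the two strong families with the smallest delays $\gamma_k(n+1)$. By Lemma \ref{l:three}, $\gamma_{(3)}(n+1)\to\infty$. By Lemmas \ref{l:size} and \ref{l:three}, the sum of $M_k(T_n)+Y_k(T_n)$ over all other strong families is at most
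$$O(\sqrt n\log n)+n\,e^{\kappa g_0}\sum_{i\ge3}e^{-\kappa\gamma_{(i)}(n+1)}=o(n).$$
The families with $w_k\le c_0$ contribute $o(n)$ by Lemma \ref{l:weak}, and those that are not alive contribute $O(\log n)$. Since $\liminf_nN_n/n>0$ by Part I, both $P_n(A_n)$ and $\hat P_n(A_n)$ tend to one a.s.

It follows that $\liminf_n\hat P_n(\{X_n^*\})\ge1/2$. Two different colors cannot hold strict majorities at consecutive steps. So if $\hat P_n(\{X_n^*\})>1/2$ for all large $n$, then $X_n^*$ is eventually constant. This contradicts $\hat P_n(\{x\})\to0$, and the lower limit equals $1/2$.
\end{proof}

We turn to Theorem \ref{t:sharp}. The idea is that a rare and very large weight can slow a color down by a prescribed factor without changing its mean.

All urns below are built from the same $\tau_k,\xi_k,G_{k,j}$. The weight $W_{k,j}$ is a function of $\xi_k$ and of a sequence of independent uniform variables attached to $(k,j)$. We call such a function a \emph{scheme}. The distance between two schemes is
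$$\sup_x\E\bigl[|W'_{1,1}-W_{1,1}|\,\big|\,\xi_1=x\bigr].$$
A scheme is \emph{simple} if $w\equiv1$ and all weights lie in one interval $[a,\beta]\subset(0,\infty)$. For a simple scheme, Proposition \ref{p:conv} applies, every $\zeta_k$ is positive, and $\tilde P$ a.s.\ has full support.

For a probability vector $p$ on $\mathbb N$ and a bounded function $\lambda$, let $p^\lambda$ be the probability vector proportional to $e^{-\lambda(x)}p(x)$. Put $\Phi(u)=u\phi(u)$.

\begin{lemma}\label{l:tilt}
Consider a simple scheme with limit $\tilde P$, and a bounded function $\lambda\ge0$. For large $y$, put $\delta_x=\lambda(x)/\log y$ and
$$W'_{k,j}=(1-\delta_{\xi_k})W_{k,j}+yI_{k,j},$$
where the $I_{k,j}$ are new, conditionally independent Bernoulli variables with mean $\delta_{\xi_k}/y$. The new scheme is simple. As $y\to\infty$, its distance from the old one tends to zero, the moments $\int\Phi\,dF_x$ increase by at most $o(1)$ uniformly in $x$, and its limit $\tilde P'$ satisfies $\|\tilde P'-\tilde P^\lambda\|\inp0$.
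\end{lemma}

\begin{proof}
The means are unchanged, and the distance is at most $2\sup_x\delta_x$. For $y\ge\beta$, the $x$th moment increases by at most $(\delta_x/y)\Phi(2y)=2\lambda(x)\phi(2y)/\log y$, which tends to zero.

Fix a family $k$, condition on its color $x$, and write $\delta=\delta_x$. Since $\zeta_k=\lim_nne^{-\tau_k-H_k(n)}$,
$$\log\frac{\zeta_k}{\zeta_k'}=\sum_{j\ge1}G_{k,j}\Bigl(\frac1{S_k'(j)}-\frac1{S_k(j)}\Bigr).$$
With probability at least $1-\delta$, we have $I_{k,j}=0$ for all $j\le y$. The terms with $j\le y$ then add up to $\frac\delta{1-\delta}H_k(\lfloor y\rfloor+1)$, which tends to $\lambda(x)$ by \eqref{eq:lln}.

For large $y$, the difference $S_k'(j)-S_k(j)$ is a sum of $j$ i.i.d.\ centered variables with variance at most $2\delta y$, and $S_k'(j)\ge aj/2$. So the terms with $j>y$ have total $L^1$ norm at most
$$2a^{-2}\sum_{j>y}\frac{\sqrt{2\delta yj}}{j^2}=O(\sqrt\delta).$$
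Hence $\zeta_k'\inp e^{-\lambda(\xi_k)}\zeta_k$ for each $k$. Both $\E\zeta_k$ and $\E\zeta_k'$ are at most $\E e^{-\tau_k}$, which is summable and does not depend on $y$. Therefore $\sum_k|\zeta_k'-e^{-\lambda(\xi_k)}\zeta_k|\inp0$, and the last assertion follows.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{t:sharp}}}]
We first note a stability property. Fix a simple scheme and a time $t$. If another scheme is close enough to it, then all the counts $M_k(t)$ agree with probability as close to one as we wish. Indeed, only finitely many weights are involved, the draw times depend continuously on them, and a.s.\ no draw occurs exactly at time $t$.

\medskip\noindent\emph{Part I (one stage).}
For $d\ge1$, let $O_d$ be the open set of probability vectors $p$ such that
$$\max_xp(x)<2\min_{d<x\le2d}p(x).$$
Every $p\in O_d$ has $\max_xp(x)<2/d$. For any $p$ with full support, there is a finitely supported, rational-valued $\lambda$ with $p^\lambda\in O_d$.

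Start from a simple scheme with limit $\tilde P$. The functions $\lambda$ above form a countable set. So we can choose $\lambda_1,\dots,\lambda_m$ such that, with probability greater than $1-2^{-d}$, some $\tilde P^{\lambda_i}$ lies in $O_d$. Adding a constant to $\lambda_i$ does not change $\tilde P^{\lambda_i}$, so we may assume that $0=\lambda_0\le\lambda_1\le\dots\le\lambda_m$.

Apply Lemma \ref{l:tilt} successively with $\lambda_i-\lambda_{i-1}$, for $i=1,\dots,m$. After the $i$th application, the limit is as close to $\tilde P^{\lambda_i}$ in probability as we wish. By Proposition \ref{p:conv}, so is the vector of color frequencies at a large deterministic time $t_i\ge d$. By stability, this remains true if the later applications use large enough values of $y$.

We obtain a simple scheme and a finite set $\mathcal T_d\subset[d,\infty)$ such that the event
$$\Omega_d=\{\text{the color frequencies lie in }O_d\text{ at some time in }\mathcal T_d\}$$
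has probability greater than $1-2^{-d}$. The distance from the starting scheme, and the increase of the moments, can be made arbitrarily small.

\medskip\noindent\emph{Part II (case (a)).}
Start from $W\equiv1$ and perform the stages $d=1,2,\dots$ in turn. Make the distances and the increases of the moments summable. Make the total change after stage $d$ so small that, by stability, the bound $\PP(\Omega_d)>1-2^{-d}$ is preserved.

The schemes converge in $L^1$, uniformly in $x$, so the limiting scheme has $w\equiv1$. By Fatou's lemma, $\sup_x\int\Phi\,dF_x<\infty$. By the Borel--Cantelli lemma, a.s.\ $\Omega_d$ occurs for all large $d$. Hence $\liminf_n\hat P_n(\{X_n^*\})=0$ a.s.

\medskip\noindent\emph{Part III (case (b)).}
In the scheme of Part II, multiply the weights of color $x$ by $1-\epsilon_x$, where $\epsilon_x\in(0,1)$ and $\epsilon_x\to0$. Then $\bar w=1$, $\D=\emptyset$, and the moments do not increase. Each $H_k$ is divided by $1-\epsilon_{\xi_k}$, so no count $M_k(t)$ increases.

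Choose the $\epsilon_x$ so small that, for each $d$, the counts of the colors $d+1,\dots,2d$ at the times in $\mathcal T_d$ are unchanged with probability at least $1-2^{-d}$. This imposes only finitely many conditions on each $\epsilon_x$. When these counts are unchanged, the inequality that defines $O_d$ is preserved. Thus $\PP(\Omega_d)\ge1-2^{1-d}$ for the new scheme, and we conclude as in Part II.
\end{proof}

\end{document}
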